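\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb R}
\newcommand{\bu}{{\mathbf u}}
\newcommand{\bv}{{\mathbf v}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\D}{\,\mathrm{d}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Bounded solutions of $\Div\bu=f$ in one step]{A one-step construction of bounded solutions of $\Div\bu=f$ in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cohen, DeVore and Tadmor construct a bounded solution of $\Div\bu=f$, for any $f\in L^d(\RR^d)$, by cutting $f$ into $d$ pieces with bounded integrals along coordinate lines. We prove their theorem in a few lines, using only Tonelli's theorem and no recursion on slices: write $|f|^d$ as a product of $d$ conditional densities, and assign each point to the largest factor. The same densities give a closed formula for a solution with the optimal bound $\|u_j\|_{L^\infty}\le\frac1{2d}\|f\|_{L^d}$. A monotone iteration yields a decomposition for all of $L^{d,\infty}(\RR^d)$, with no condition on the support. We also give short proofs of their existence theorem for Morrey data and of the convergence of their hierarchical process, the latter with half the constant and without Fr\'echet differentiability.
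\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
{\small\tableofcontents}

\section{Introduction}

Let $d\ge2$, and let $Y$ be a Banach space continuously embedded in the distributions on a domain $\Omega\subset\RR^d$. As in \cite{CDT2024}, we call $Y$ \emph{admissible}, with constant $\gamma$, if for each $f\in Y$ some vector field $\bu=(u_1,\dots,u_d)$ satisfies
\begin{equation}\label{eq:div}
\Div\bu=f,\qquad \|\bu\|_{L^\infty}\le\gamma\|f\|_Y .
\end{equation}
Vectors are measured by their Euclidean length. For all the concrete spaces below one can extend $f$ by zero and restrict $\bu$ afterwards, so in sections \ref{sec:theory} and \ref{sec:explicit} we take $\Omega=\RR^d$.

Bourgain \& Brezis \cite{BB2003} showed, in the periodic setting, that $L^d$ is admissible and that $\bu$ cannot depend linearly on $f$. The usual existence proof combines the Gagliardo--Nirenberg inequality with the Hahn--Banach theorem, and gives no formula for $\bu$. Tadmor \cite{Tad2016} obtained a solution from an infinite sequence of minimization problems. Cohen, DeVore \& Tadmor \cite[\S3.2]{CDT2024} then found a finite construction. Their main result is an explicit partition $\RR^d=\Omega_1\cup\dots\cup\Omega_d$, depending on $f$, such that
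\begin{equation}\label{eq:lines}
\int_\RR |f|\chi_{\Omega_j}\D x_j\le\|f\|_{L^d},\qquad j=1,\dots,d .
\end{equation}
The primitives of the pieces $f\chi_{\Omega_j}$ form a bounded solution. Their proof, the simplest constructive one that we know of, goes by induction on the dimension. It truncates $f$ at a variable threshold, estimates the remainder in $L^{d-1}$ on each hyperplane $x_1=\text{const}$, solves a new problem on each hyperplane, and reassembles the resulting sets.

Our main purpose is to show that these steps can all be dropped. Normalized, $|f|^d$ is a probability density, hence the product of $d$ conditional densities $p_1,\dots,p_d$. The largest factor is at least $|f|$, and so \eqref{eq:lines} holds when $\Omega_j$ is the set where $p_j$ is the largest.

The factorization itself is classical. It underlies the map of Knothe \cite{Kno1957} and Rosenblatt \cite{Ros1952}, which Gromov \cite{Gro1986} used to prove the isoperimetric and Sobolev inequalities. Closest to our use of it is the proof of the Loomis--Whitney inequality by Carbery, H\"anninen \& Valdimarsson \cite[Part III]{CHV2023}. What we add is the observation that it produces the partition \eqref{eq:lines}, and an optimal solution of $\Div\bu=f$, in one step. We have not found this in the literature.

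The complete proof is in section \ref{sec:Ld}, which can be read on its own. The other sections treat the remaining theorems of \cite{CDT2024}. Section \ref{sec:theory} proves existence for Morrey data and measures. Section \ref{sec:weak} constructs a decomposition for every $f\in L^{d,\infty}(\RR^d)$. This was posed as an open problem in \cite[\S3.3]{CDT2024}, where compactly supported data are treated for $d=2$ (for all $d$ in the revised version). Section \ref{sec:variat} proves convergence of the hierarchical constructions by a single comparison. No result of \cite{CDT2024} is used, and we quote its numbering from the arXiv version of May 2024.

\section{Existence theory}\label{sec:theory}

\subsection{Duality}
The following standard fact is not needed in section \ref{sec:explicit}.

\begin{lemma}\label{lem:dual}
If a distribution $f$ satisfies $|\langle f,\varphi\rangle|\le C\|\nabla\varphi\|_{L^1}$ for all $\varphi\in\cD(\RR^d)$, then $f=\Div\bu$ for some $\bu$ with $\|\bu\|_{L^\infty}\le C$.
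\end{lemma}

\begin{proof}
By the Hahn--Banach theorem, $\nabla\varphi\mapsto-\langle f,\varphi\rangle$ extends to a linear functional of norm at most $C$ on $L^1(\RR^d;\RR^d)$. Let $\bu\in L^\infty$ represent it.
\end{proof}

\subsection{Morrey data and measures}
Let $S^d$ be the space of measures $\mu$ for which $\|\mu\|_{S^d}:=\sup_{x,R}R^{1-d}|\mu|(B(x,R))$ is finite. Its absolutely continuous elements form the Morrey space $M^d$. The admissibility of both spaces \cite[Theorem 2.5]{CDT2024} is the dual form of an inequality of Meyers \& Ziemer \cite{MZ1977}; see also \cite{PT2008}. It is usually derived from the boxing inequality and the co-area formula, although Haj{\l}asz \& Liu \cite{HL2013} avoid the latter. The variant below quotes neither. It runs the stopping-time argument behind the boxing inequality at all levels at once, using dyadic quantiles in the spirit of \cite{Ler2010} and Maz'ya's truncation \cite{Maz2011}.

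\begin{theorem}\label{thm:morrey}
The spaces $S^d$ and $M^d$ are admissible, with $\gamma=2^{d+1}d^{d/2}$.
\end{theorem}

\begin{proof}
Let $\varphi\in\cD(\RR^d)$, $g:=|\varphi|$ and $\theta:=2^{-d-1}$. For a half-open dyadic cube $Q$ of side $\ell_Q$, set
\[
m_Q:=\min\big\{t\ge0:\ |Q\cap\{g>t\}|\le\theta|Q|\big\},\qquad M_Q:=\max_{P\supsetneq Q}m_P,
\]
where $P$ is dyadic, and put $\delta_Q:=(m_Q-M_Q)_+$. Since $m_P=0$ for all large cubes, telescoping gives $\sum_{P\supseteq Q}\delta_P=\max\{m_Q,M_Q\}\ge\inf_Qg$. As $g$ is continuous, $g\le\sum_Q\delta_Q\chi_Q$ everywhere.

Suppose that $\delta_Q>0$, and let $h:=\min\{(g-M_Q)_+,\delta_Q\}$. By the minimality of $m_Q$, we have $h=\delta_Q$ on a subset of $Q$ of measure at least $\theta|Q|$. Also $h=0$ on at least half of $Q$, because the parent $P$ of $Q$ satisfies $|P\cap\{g>M_Q\}|\le\theta|P|=|Q|/2$. Passing from $x$ to $y$ one coordinate at a time, we get
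\[
\theta\delta_Q\ell_Q^{2d}\le\int_Q\int_Q|h(x)-h(y)|\D x\D y
\le\ell_Q^{d+1}\sum_{j=1}^d\int_Q|\partial_jh|
\le\sqrt d\,\ell_Q^{d+1}\int_{E_Q}|\nabla\varphi|,
\]
where $E_Q:=Q\cap\{M_Q<g<m_Q\}$. The sets $E_Q$ are pairwise disjoint, since $Q\subsetneq P$ implies $m_P\le M_Q$. Therefore, for $\mu\in S^d$,
\[
\int|\varphi|\D|\mu|\le\sum_Q\delta_Q|\mu|(Q)
\le\|\mu\|_{S^d}\sum_Q\delta_Q(\sqrt d\,\ell_Q)^{d-1}
\le\gamma\|\mu\|_{S^d}\|\nabla\varphi\|_{L^1},
\]
and Lemma \ref{lem:dual} applies.
\end{proof}

\section{Explicit constructions}\label{sec:explicit}

\subsection{A one-step construction for $L^d$-data}\label{sec:Ld}
A \emph{$j$-line} is a line parallel to the $x_j$-axis. Data are represented by finite-valued Borel functions. Given $f\in L^d(\RR^d)$, define
\begin{equation}\label{eq:p}
F_0:=|f|^d,\qquad F_j:=\int_\RR F_{j-1}\D x_j,\qquad p_j:=\frac{F_{j-1}}{F_j},\qquad j=1,\dots,d,
\end{equation}
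with the conventions $0/0=\infty/\infty=0$ and $a/0=\infty$ for $a>0$. By Tonelli's theorem these are Borel functions from $\RR^d$ to $[0,\infty]$, and $F_d=\|f\|_{L^d}^d$.

\begin{theorem}\label{thm:main}
Let $f\in L^d(\RR^d)$, and let $\Omega_j$ be the set of points at which $p_j$ is the largest of $p_1,\dots,p_d$, ties going to the smallest index. These sets partition $\RR^d$, and \eqref{eq:lines} holds on every $j$-line. The functions
\begin{equation}\label{eq:u}
u_j(x):=\int_{-\infty}^{x_j}(f\chi_{\Omega_j})(x_1,\dots,x_{j-1},s,x_{j+1},\dots,x_d)\D s
\end{equation}
satisfy $\Div\bu=f$ and $\|u_j\|_{L^\infty}\le\|f\|_{L^d}$.
\end{theorem}

\begin{proof}
We may assume that $\|f\|_{L^d}=1$, so that $F_d=1$. On each $j$-line, $p_j$ is a function divided by its own integral. Hence
\begin{equation}\label{eq:one}
\int_\RR p_j\D x_j\le1,
\end{equation}
the value being $1$ if $0<F_j<\infty$ and $0$ otherwise. At a point where all the $p_j$ are finite, we have $F_{j-1}=p_jF_j<\infty$ for $j=d,\dots,1$, and thus
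\begin{equation}\label{eq:prod}
p_1p_2\cdots p_d=|f|^d .
\end{equation}
So the largest $p_j$ is at least $|f|$ at every point. In other words $|f|\chi_{\Omega_j}\le p_j$, and \eqref{eq:one} gives \eqref{eq:lines} and the bound on $u_j$. Finally, integration by parts on each $j$-line shows that $\partial_ju_j=f\chi_{\Omega_j}$ as distributions, and these pieces add up to $f$.
\end{proof}

\begin{remark}[The optimal constant]\label{rem:sharp}
By \eqref{eq:prod} and the inequality of arithmetic and geometric means,
\begin{equation}\label{eq:amgm}
|f|\le\frac{p_1+\dots+p_d}{d}\qquad\text{when }\|f\|_{L^d}=1 .
\end{equation}
If disjoint supports are not required, one can therefore do better by sharing $f$ among the directions in proportion to the $p_j$:
\begin{equation}\label{eq:formula}
u_j(x):=\frac12\int_\RR\sgn(x_j-s)\,\frac{f\,p_j}{p_1+\dots+p_d}(x_1,\dots,s,\dots,x_d)\D s .
\end{equation}
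Here $s$ is in position $j$. The quotient is set to $0$ where its denominator vanishes (there $f=0$) or is infinite (a null set). The $d$ quotients add up to $f$ almost everywhere, so \eqref{eq:amgm} and \eqref{eq:one} give
\[
\Div\bu=f,\qquad\|u_j\|_{L^\infty}\le\frac1{2d}\|f\|_{L^d},\qquad\|\bu\|_{L^\infty}\le\frac1{2\sqrt d}\|f\|_{L^d}.
\]
The constant $1/(2d)$ is the best possible. Indeed, let $f=\chi_{[0,1]^d}$, and let $\varphi_\epsilon$ be its mollifications, so that $\|\partial_j\varphi_\epsilon\|_{L^1}\le2$. Any bounded solution on $\RR^d$ satisfies
\[
\int f\varphi_\epsilon=-\int\bu\cdot\nabla\varphi_\epsilon\le2d\max_j\|u_j\|_{L^\infty},
\]
and the left side tends to $1$.
\end{remark}

\begin{remark}
For $\|f\|_{L^d}=1$, the primitives $K_j$ of the $p_j$ in $x_j$ form the Knothe--Rosenblatt map $\mathbf K$ from $|f|^d\D x$ to the unit cube. In these terms \eqref{eq:amgm} is Gromov's inequality $\Div\mathbf K\ge d|f|$. Formula \eqref{eq:formula} turns this inequality into an equation by multiplying each $\partial_jK_j$ by $f/\Div\mathbf K$.
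\end{remark}

\subsection{A decomposition for $L^{d,\infty}$-data with arbitrary support}\label{sec:weak}
As in \cite{CDT2024}, we equip weak $L^d$ with the norm
\[
\|f\|_{L^{d,\infty}}:=\sup_{0<|E|<\infty}|E|^{\frac1d-1}\int_E|f| .
\]
Now $|f|^d$ need not be integrable, and we replace it by an integrable weight built by iteration. The next theorem contains \cite[Theorem 2.2]{CDT2024} and the result of \cite[\S3.3]{CDT2024}.

\begin{theorem}\label{thm:weak}
Let $f\in L^{d,\infty}(\RR^d)$ and $\tau>1$. The iteration \eqref{eq:iter} below produces disjoint Borel sets $\Omega_1,\dots,\Omega_d$, covering $\RR^d$ up to a null set, such that on every $j$-line
\[
\int_\RR|f|\chi_{\Omega_j}\D x_j\le\tau\|f\|_{L^{d,\infty}} .
\]
Thus \eqref{eq:u} solves $\Div\bu=f$ with $\|u_j\|_{L^\infty}\le\tau\|f\|_{L^{d,\infty}}$.
\end{theorem}

\begin{proof}
Assume that $\|f\|_{L^{d,\infty}}=1$. For an integrable Borel function $w:\RR^d\to[0,\infty]$, define
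\[
I_jw:=\int_\RR w\D x_j,\qquad Tw:=|f|\min_{1\le j\le d}I_jw,
\]
with $0\cdot\infty=0$. We first show that
\begin{equation}\label{eq:T}
\|Tw\|_{L^1}\le\|w\|_{L^1}.
\end{equation}
For $t>0$, let $E_t:=\{\min_jI_jw>t\}\subset\RR^d$, and let $a_j(t)$ be the measure of $\{I_jw>t\}$ as a subset of $\RR^{d-1}$. Take a bounded Borel set $E\subset E_t$ with $|E|>0$, and let $p_j$ be the densities \eqref{eq:p} of the function $|E|^{-1/d}\chi_E$. Integrating \eqref{eq:amgm} for this function over $E$, and then using \eqref{eq:one}, we find
\[
\int_E|f|\le|E|^{1-\frac1d}\le\frac1d\sum_j\int_Ep_j\le\frac1d\sum_ja_j(t).
\]
Let $E$ increase to $E_t$ and integrate in $t$. This gives \eqref{eq:T}:
\[
\|Tw\|_{L^1}=\int_0^\infty\int_{E_t}|f|\D x\D t\le\frac1d\sum_j\int_0^\infty a_j(t)\D t=\|w\|_{L^1}.
\]

Now set
\begin{equation}\label{eq:iter}
w_0(x):=e^{-\pi|x|^2},\qquad w_{n+1}:=w_0+\tau^{-1}Tw_n .
\end{equation}
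The sequence increases because $T$ preserves order, and $\|w_n\|_{L^1}\le\tau/(\tau-1)$ by \eqref{eq:T}. By monotone convergence, its limit $w$ is positive, integrable, and satisfies $Tw\le\tau w$ everywhere.

Let $\Omega_j$ be the set where $I_jw$ is finite and is the smallest of $I_1w,\dots,I_dw$, ties going to the smallest index. These sets cover almost every point, since $w\in L^1$. On $\Omega_j$, the inequality $Tw\le\tau w$ reads $|f|\le\tau w/I_jw$. The right side has integral $\tau$ on every $j$-line that meets $\Omega_j$.
\end{proof}

\begin{remark}
The bound on $|E|$ is an additive form of the Loomis--Whitney inequality \cite{LW1949}, and \eqref{eq:T} is a version of Fournier's mixed-norm inequality \cite{Fou1987}. Iterating an operator to obtain a weight with $Tw\le\tau w$ is a device of Gagliardo \cite{Gag1965} and Rubio de Francia \cite{RdF1984}.
\end{remark}

\section{Variational constructions}\label{sec:variat}

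We turn to the hierarchical process of \cite{Tad2016,CDT2024}. Fix $p\ge1$ and numbers $\lambda_j>0$. Starting from $r_0:=f\in Y$, let $\bu_j$ be any minimizer over $L^\infty$ of
\[
\mathcal V_j(\bu):=\|\bu\|_{L^\infty}+\lambda_j\|r_{j-1}-\Div\bu\|_Y^p,
\]
and set $r_j:=r_{j-1}-\Div\bu_j$. The $Y$-norm is taken to be infinite outside $Y$.

Minimizers exist if, as in \cite{CDT2024}, $Y$ is a dual space of distributions, meaning that $\|v\|_Y$ is the supremum of $\langle v,\varphi\rangle$ over a fixed family of test functions. Indeed, $\mathcal V_j$ is then weak-$*$ lower semicontinuous on $L^\infty$ and has bounded sublevel sets. The next theorem holds whenever the minimizers exist.

\begin{theorem}\label{thm:hier}
Let $Y$ be admissible with constant $\gamma$. Assume either that $\lambda_j\to\infty$, or that $p=1$ and $\lambda_j=\lambda>\gamma$ for all $j$. Then
\[
\sum_{j\ge1}\|\bu_j\|_{L^\infty}\le\gamma\|f\|_Y,
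\]
and $\bu:=\sum_{j\ge1}\bu_j$ satisfies \eqref{eq:div}.
\end{theorem}

\begin{proof}
Write $a_j:=\|r_j\|_Y$, and choose $\bv$ with $\Div\bv=r_{j-1}$ and $\|\bv\|_{L^\infty}\le\gamma a_{j-1}$. Comparing $\bu_j$ with $(1-s)\bv$ gives
\[
\|\bu_j\|_{L^\infty}+\lambda_ja_j^p\le\gamma(1-s)a_{j-1}+\lambda_j(sa_{j-1})^p,\qquad0\le s\le1 .
\]
The choice $s=1$ shows that $a_j\le a_{j-1}$. We may therefore take $s$ with $sa_{j-1}=a_j$. This yields $\|\bu_j\|_{L^\infty}\le\gamma(a_{j-1}-a_j)$, which telescopes to the stated bound. The choice $s=0$ gives $\lambda_ja_j^p\le\gamma a_{j-1}$, so $a_j\to0$ under either assumption. Since $f-\Div(\bu_1+\dots+\bu_j)=r_j$, it follows that $\Div\bu=f$.
\end{proof}

\begin{remark}
Theorem 4.3 of \cite{CDT2024} takes $p=2$ and $\lambda_j=2^{j-1}\beta/\|f\|_Y$. It assumes that $\|\varphi\|_{Y'}\le\beta|\varphi|_{TV}$ and that the norm of $Y$ is Fr\'echet differentiable, and concludes that $\|\bu\|_{L^\infty}\le2\beta\|f\|_Y$. By Lemma \ref{lem:dual}, the first assumption alone makes $Y$ admissible with $\gamma=\beta$. Theorem \ref{thm:hier} thus removes the second assumption and the factor $2$. The comparison with $s=0$ appears in \cite[\S4.4]{CDT2024} for $p=1$, where it leads to the constant $\gamma/(1-\gamma/\lambda)$. The intermediate value of $s$ avoids this loss.
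\end{remark}

\end{document}
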